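\documentclass[onecolumn,amsmath,amssymb,prl]{revtex4-1}
\begin{document}
\title{Hyperchaotic Horseshoes in Convection of a Magnetized Viscous Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, without computer assistance, that the four-dimensional Lorenz model
of hydromagnetic convection has hyperchaotic solutions. The proof covers the
material parameters $\sigma=10$, $b=8/3$, $\sigma_{\mathrm m}=0.1$, for which
hyperchaos has so far been seen only numerically. It also covers every $b>0$
and $0<\sigma_{\mathrm m}<1$ when $\sigma$ is large. For each sufficiently
large Rayleigh number $r$ we find an interval of magnetic field strengths, of
length at least of order $\sqrt r/\ln r$, on which the flow has a uniformly
hyperbolic horseshoe with two positive Lyapunov exponents. We determine its
Lyapunov spectrum asymptotically and show that its entropy is the largest
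possible up to a factor of order $\ln r$. The horseshoe is a saddle, and it
forces the global attractor to have Hausdorff dimension greater than three.
\end{abstract}
\maketitle

Much of what is known about irregular convection comes from models with few
modes. The best known is the system of Lorenz for a fluid layer heated from
below \cite{Lor63,Spa82}. Macek and Strumik added a fourth mode, the magnetic
field induced in a horizontally magnetized layer \cite{MacStr10}. They later
found numerically that their model has two positive Lyapunov exponents for
$\sigma=10$, $b=8/3$, $\sigma_{\mathrm m}=0.1$, $\omega_0=5.95$ and a range of
$r$ above $454.7$ \cite{MacStr14}. Further studies have reviewed this regime
\cite{Mac18}, found chaotic saddles near it \cite{FraRem20}, and designed
controls for it \cite{Dau21}. To our knowledge, all the evidence for hyperchaos
in this model is numerical.

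Motion with two positive Lyapunov exponents is called hyperchaotic
\cite{Ros79}. A small second exponent is hard to distinguish from zero in a
simulation, so proofs are of interest. For R\"ossler's four-dimensional system,
Wilczak, Serrano, and Barrio established a hyperchaotic invariant set with
computer assistance \cite{Wil16}. In this Letter we do so analytically for the
hydromagnetic model, in an unbounded region of its control parameters.

The equations are \cite{MacStr10}
\begin{equation}
\begin{aligned}
\dot X&=-\sigma X+\sigma Y-\omega_0W, & \dot Y&=-XZ+rX-Y,\\
\dot Z&=XY-bZ, & \dot W&=\omega_0X-\sigma_{\mathrm m}W .
\end{aligned}
\label{e:model}
\end{equation}
Here $X$ measures the convective velocity, $Y$ and $Z$ the temperature profile,
and $W$ the induced field. The control parameters are the normalized Rayleigh
number $r$ and the applied field $\omega_0$. The material parameters are the
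Prandtl number $\sigma$, the geometric factor $b$, and the ratio
$\sigma_{\mathrm m}$ of magnetic to thermal diffusivity.

\medskip\noindent\textbf{Theorem.} {\itshape Assume one of the following.
\begin{itemize}
\item[(i)] $\sigma\ge10$, $1\le b\le8/3$, and $0<\sigma_{\mathrm m}\le1/10$.
If $b>2$, we exclude finitely many values $\sigma>10$, depending on $b$ and
$\sigma_{\mathrm m}$.
\item[(ii)] $b>0$, $0<\sigma_{\mathrm m}<1$, and $\sigma$ is sufficiently large.
\end{itemize}
Then there is $q_0\in(\sigma_{\mathrm m},1)$, with $q_0>4/\pi^2$ in case (i),
that has the following property. For every $\delta>0$ there are $\kappa,r_0>0$
such that each $r>r_0$ has an interval of values of $\omega_0$, of length at
least $\kappa\sqrt r/\ln r$, on which $|\omega_0^2/(\sigma r)-q_0|<\delta$ and:
\begin{itemize}
\item[(a)] The flow has a compact, uniformly hyperbolic invariant set
$\Lambda$, which is a suspension of the full shift on two symbols. Transverse
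to the flow it has two expanding directions and one contracting direction.
\item[(b)] Every ergodic measure on $\Lambda$ has Lyapunov exponents
$\lambda_1>\lambda_2>\lambda_3=0>\lambda_4$, with sum
$-(\sigma+1+b+\sigma_{\mathrm m})$, and
\begin{equation}
\Big|\frac{\lambda_1}{\sqrt{\sigma r-\omega_0^2}}-1\Big|<\delta,\qquad
\Big|\lambda_2-\frac{q_0-\sigma_{\mathrm m}}{1-q_0}\Big|<\delta .
\end{equation}
\item[(c)] The topological entropy of $\Lambda$ is at least
$\kappa\sqrt r/\ln r$, while that of the global attractor is $O(\sqrt r)$.
\item[(d)] The global attractor has Hausdorff dimension greater than three.
\end{itemize}}

Case (i) contains the material parameters of Ref.~\cite{MacStr14}. In this case
$(q_0-\sigma_{\mathrm m})/(1-q_0)>0.51$, so $\lambda_2>1/2$ when $\delta$ is
small. Hyperbolic sets persist under perturbation, so hyperchaos occurs on an
open set of all five parameters.

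The proof starts from the integrable limit $r\to\infty$, which was used for the
Lorenz system in Refs.~\cite{Rob79,Spa82} and for related four-mode systems in
Ref.~\cite{Ovs23}. We use Melnikov integrals for slowly varying oscillators
\cite{WigHol87}, orbits with several pulses as in Refs.~\cite{KapKov96,Cam98},
and Shilnikov's method of return maps in cross form \cite{Shi67}. The new steps
are the sign estimates of Lemma~1 and a sequence of pulses that produces the
second expanding direction.

Put $\epsilon=(\sigma r)^{-1/2}$, $q=\omega_0^2/(\sigma r)$, and
$(X,Y,Z,W)=(x/\epsilon,\,ry,\,r(1-z),\,\omega_0\phi)$. With a prime denoting
the derivative in the fast time $\tilde t=t/\epsilon$, Eqs.~(\ref{e:model})
become
\begin{equation}
x'=y-q\phi-\epsilon\sigma x,\quad
\phi'=x-\epsilon\sigma_{\mathrm m}\phi,\quad
y'=xz-\epsilon y,\quad
z'=-xy+\epsilon b(1-z).
\label{e:scaled}
\end{equation}
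They are symmetric under $(x,\phi,y)\mapsto-(x,\phi,y)$. Since
\[
\tfrac12\big[x^2+q\phi^2+y^2+(z+1)^2\big]'
=\epsilon\,(b-\sigma x^2-q\sigma_{\mathrm m}\phi^2-y^2-bz^2),
\]
there is a global attractor, bounded uniformly in $\epsilon$ for $q$ near
$q_0$. The Jacobian matrix is uniformly bounded on it, so its entropy is $O(1)$
in the time $\tilde t$. This proves the upper bound in (c).

Write $y=A\sin\theta$, $z=A\cos\theta$, and $\psi=\theta-\phi$. Then
\begin{equation}
A'=\epsilon\big[-A\sin^2\theta+b\cos\theta\,(1-A\cos\theta)\big],\qquad
\psi'=\epsilon\big[\sigma_{\mathrm m}\phi-\sin\theta\,(\cos\theta+b/A-b\cos\theta)\big].
\label{e:slow}
\end{equation}
For $\epsilon=0$, both $A$ and $\psi$ are constant, $x=\theta'$, and
$\theta''=A\sin\theta-q(\theta-\psi)$. This is an inverted pendulum held by a
spring, which represents the magnetic tension. For $0<q<1$ and $(A,\psi)$ near
$(1,0)$ it has a saddle $\theta=h$, where $A\sin h=q(h-\psi)$. We take
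$I=(u,h)$, with $u=A-1$, as slow variables. At $I=0$ we have
$\partial h/\partial\psi=-q/(1-q)$ and $\partial h/\partial A=0$, and the saddle
has eigenvalues $\pm\gamma$, where $\gamma=\sqrt{1-q}$. Evaluating
Eqs.~(\ref{e:slow}) at the saddles and linearizing at $I=0$ gives
\begin{equation}
u'=-\epsilon bu,\qquad h'=\epsilon\lambda h,\qquad
\lambda=\frac{q-\sigma_{\mathrm m}}{1-q}.
\label{e:lin}
\end{equation}
Let $H$ be the energy $x^2/2+z+q\phi^2/2$ minus its value at the saddle with the
same $I$, and let $\eta=\theta-h$. Equations (\ref{e:scaled}) and (\ref{e:slow})
give the exact identity
\begin{equation}
H'=\epsilon F,\qquad
F=-\sigma x^2+y\sin\eta+b(1-z)(1-\cos\eta)-q\sigma_{\mathrm m}\phi\eta .
\label{e:F}
\end{equation}

To describe the separatrices we use
\[
\alpha=\theta/2,\quad S=\sin^2\alpha,\quad R=S/\alpha^2,\quad
C=\alpha\cot\alpha,\quad v=R-q,
\]
\[
G=R+(b-1)RS-q\sigma_{\mathrm m},\qquad f=\sigma v-G .
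\]
At $I=0$ the level $H=0$ is $\theta'^2=\theta^2v$. The function $R$ decreases
from $1$ to $0$ on $[0,2\pi]$, so $v$ has one simple zero $\theta_q$ there.
Thus the saddle has two homoclinic loops, labelled $s=\pm1$ by the sign of
$\eta$, and they persist for small $I$. Let $M_s(I,q)$ be the integral of $F$
over the loop $s$. By symmetry, $M_-(u,h,q)=M_+(u,-h,q)$. At $I=0$,
\begin{equation}
M(q):=M_\pm(0,q)=-2\int_0^{\theta_q}f\,\theta\,v^{-1/2}\,d\theta .
\label{e:M}
\end{equation}
Define $(m_1,m_2)=\partial_IM_+(0,q)$, and let $(j_1,sj_2)$ be the integral of
$I'/\epsilon$ over the loop $s$ at $I=0$. From Eqs.~(\ref{e:slow}) and
$\int(\sin\theta-q\theta)\,d\tilde t=0$ we obtain, along the loop $s=1$,
\begin{equation}
j_1=2\int S\,[\,b-2-2(b-1)S\,]\,d\tilde t,\qquad
j_2=\frac q{1-q}\int\big[(q-\sigma_{\mathrm m})\theta+2(b-1)S\sin\theta\big]\,d\tilde t .
\label{e:j}
\end{equation}
Finally, put $D_1=m_1j_1$ and $D_2=m_2j_2$.

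\medskip\noindent\textbf{Lemma 1.} {\itshape In cases (i) and (ii), $M$ changes
sign at an isolated zero $q_0\in(\sigma_{\mathrm m},1)$ at which $D_1\ne0$ and
$D_2>0$. In case (i), $q_0>4/\pi^2$.}

\medskip\noindent\emph{Proof.} The variable $\theta^2$ is an analytic function
of $R\in(0,1]$. The substitution $v=(1-q)\xi^2$ therefore shows that $M$ and
$j_1$ are analytic in $q\in(0,1)$. As $q\to1$ we have $\theta_q\to0$ and
$f\to-(1-\sigma_{\mathrm m})$, so $M>0$ near $q=1$. Hence, if $M(q_1)<0$, there
is an isolated zero $q_0>q_1$ at which $M$ changes sign and $dM/dq\ge0$. We
first compute $m_1$ and $m_2$ at such a zero.

For $h=0$, rescaling time by $\sqrt A$ gives
\[
M_+=A^{1/2}M(q/A)+b(1-A)A^{-1/2}\int(1-\cos\theta)\,d\tilde t,
\]
where the integral is over the loop with $I=0$ and parameter $q/A$. At $q_0$,
therefore,
\begin{equation}
m_1=-q\,\frac{dM}{dq}-b\int(1-\cos\theta)\,d\tilde t<0 .
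\label{e:m1}
\end{equation}

For $A=1$ the loop satisfies $\eta'^2=\eta^2v_h(\eta)$, where
$v_h=v-he+O(h^2)$ and $e(\eta)=2(\eta-\sin\eta)/\eta^2$. We rename the
integration variable $\theta$ and denote derivatives in it by a subscript. Using
$R_\theta/R=-(1-C)/\alpha$, $\sin\theta=\theta CR$, and $1/R=\alpha^2+C^2$, we
introduce
\[
\Omega=-\frac{\theta e}{R_\theta}=\frac{2\alpha(1-CR)}{R(1-C)}
=2\alpha\Big(\frac{\alpha^2}{1-C}-C\Big).
\]
For integrals up to the turning point we have, at $h=0$,
\[
\partial_h\!\int\theta Gv_h^{-1/2}d\theta=-\!\int(G\Omega)_\theta\,v^{-1/2}d\theta,
\qquad
\partial_h\!\int\theta v_h^{1/2}d\theta=-\!\int\Omega_\theta\,v^{1/2}d\theta .
\]
To see this, split the integrands by a partition of unity. Near the turning
point take $v_h$ as the integration variable. On the remaining part
differentiate and integrate by parts, noting that $\Omega(0)=0$. The explicit
dependence of $F$ on $h$ contributes a further term $(1-q)j_2/q$ to $m_2$. Thus
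\begin{equation}
m_2=2\int_0^{\theta_q}\big[q-\sigma_{\mathrm m}+\Pi+f\Omega_\theta\big]v^{-1/2}d\theta,
\qquad \Pi=2(b-1)CRS-G_\theta\Omega .
\label{e:m2}
\end{equation}
Since $(RS)_\theta=RS(2C-1)/\alpha$ and $C^2R=1-S$, the last function is
\[
\Pi=2(1-CR)+2(b-1)S\Big(2-\frac S{1-C}\Big).
\]

We next study $k(\alpha)=\Omega_\theta/\alpha$. Let $\rho_n>n\pi$ be the
positive roots of $\tan\rho=\rho$. The product expansions of $\sin\alpha$ and
$\sin\alpha-\alpha\cos\alpha$ give
\[
C=1-\sum_{n\ge1}\frac{2\alpha^2}{n^2\pi^2-\alpha^2},\qquad
\frac{\alpha^2}{1-C}=3-\sum_{n\ge1}\frac{2\alpha^2}{\rho_n^2-\alpha^2}.
\]
Consequently
$k=2/\alpha+\frac25\alpha+\frac{26}{315}\alpha^3+\cdots$ has only positive
coefficients and is convex on $(0,\pi)$. Direct evaluation gives
$k(\pi/2)=2\pi-\pi^3/8<2.41$. The lower bound
$2/\alpha+0.4\alpha+0.08\alpha^3$ for $k$ is at least $2.48$ on $(0,1]$. Its
tangent at $\alpha=3/2$ shows that it exceeds $2.12$ for all $\alpha>0$. Hence
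the nonincreasing function $\tilde k(\alpha)=\min_{(0,\alpha]}k$ satisfies
\begin{equation}
k=\tilde k\ \text{ on }(0,1],\qquad 0\le k-\tilde k<0.3\ \text{ on }(1,\pi/2].
\label{e:k}
\end{equation}
Suppose that $f$ is decreasing and $\theta_q\le\pi$. Because $M(q_0)=0$, the
function $f$ vanishes at some $\alpha_0$, and
\begin{equation}
\int_0^{\theta_q}f\alpha\tilde k\,v^{-1/2}d\theta
=\int_0^{\theta_q}f\alpha\,[\tilde k-\tilde k(\alpha_0)]\,v^{-1/2}d\theta\ge0 .
\label{e:cheb}
\end{equation}

Consider case (ii). Fix $q_1$ so close to $1$ that, for all $q\in[q_1,1)$, we
have $q>\sigma_{\mathrm m}$, $\theta_q\le2$, $q-\sigma_{\mathrm m}+\Pi>0$ on
$[0,\theta_q]$, $j_2>0$, and $j_1\ne0$. This is possible by Eq.~(\ref{e:j}) and
because $\Pi\to0$ as $\theta\to0$. None of these conditions involves $\sigma$.
For large $\sigma$ we have $M(q_1)<0$, and $f$ decreases on $[0,2]$. Equations
(\ref{e:m2})--(\ref{e:cheb}) then give $m_2>0$, which settles this case.

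In case (i) we take $q_1=4/\pi^2$, so that $\alpha\le\pi/2$ on the loops with
$q\ge q_1$. In this range
\begin{equation}
1-S\le C\le1-\alpha^2/3,\qquad 1-0.6\,S\le R\le1-S/3 .
\label{e:trig}
\end{equation}
The second pair holds because $(1-R)/S=\csc^2\alpha-\alpha^{-2}$ increases from
$1/3$ to $1-4/\pi^2$. Let $\langle\cdot\rangle$ denote the average over the loop
with weight $\theta^2d\tilde t$, so that $M$ has the sign of $-\langle f\rangle$.
The identity $\int\theta'^2d\tilde t=-\int\theta\theta''d\tilde t$ reads
$\langle v\rangle=q-\langle CR\rangle$. Equivalently,
\begin{equation}
\langle R(1+C)\rangle=2q,\qquad 2\langle v\rangle=\langle R(1-C)\rangle .
\label{e:vir}
\end{equation}
We have $f\ge9v-\frac53RS-q$. Subtracting $\frac72[R(1+C)-2q]$, which has zero
average, and using Eq.~(\ref{e:trig}), we find at $q=q_1$
\[
\langle f\rangle\ge\big\langle R(2-\tfrac53S)+\tfrac72R(1-C)\big\rangle-3q_1
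\ge\langle2-1.7S+S^2\rangle-\frac{12}{\pi^2}>1.27-1.22>0 .
\]
Thus $M(q_1)<0$. It follows that $q_0>4/\pi^2$ and
$q_0-\sigma_{\mathrm m}>0.3$, and Eq.~(\ref{e:j}) gives $j_2>0$.

The function $f=R[\sigma-1-(b-1)S]-q(\sigma-\sigma_{\mathrm m})$ is decreasing,
so Eq.~(\ref{e:cheb}) applies. By Eq.~(\ref{e:trig}) we have
$S/(1-C)\le3R\le3-S$ and $CR=\sqrt{R(1-S)}\le1-2S/3$. Therefore
\[
\Pi\ge\tfrac43S-2(b-1)S(1-S)\ge\tfrac{10}3S^2-2S\ge-0.3 .
\]
For $\alpha>1$ we also have $S>0.7$ and
$\alpha f\ge-\alpha R(1+\frac53S)\ge-S(1+\frac53S)$. By Eq.~(\ref{e:k}), in that
range
\[
\Pi+f\alpha(k-\tilde k)\ge\tfrac{17}6S^2-2.3\,S>-0.3 .
\]
Inserting these bounds and Eq.~(\ref{e:cheb}) into Eq.~(\ref{e:m2}) gives
$m_2>0$.

It remains to show that $j_1\ne0$. For $b\le2$, Eq.~(\ref{e:j}) gives $j_1<0$.
For $b>2$, the analytic function $j_1$ is positive near $q=1$, so it has
finitely many zeros in $[q_1,1)$. Each of them is a zero of $M$ for only one
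$\sigma$, and these are the excluded values. The value $\sigma=10$ is never
excluded. Indeed, Eqs.~(\ref{e:trig}) and (\ref{e:vir}) and $\langle f\rangle=0$
then imply
\[
5\langle RS\rangle\ge10\langle v\rangle=\langle G\rangle
\ge0.9\langle R\rangle+(b-1)\langle RS\rangle .
\]
Hence $\langle RS\rangle/\langle R\rangle\ge0.225>(b-2)/(2b-2)$, which means
$j_1<0$. \hfill$\square$

\medskip
The rest of the proof uses only the conclusion of Lemma~1, which is thus a
general criterion for hyperchaos in the model. From now on $m_i$, $j_i$, $D_i$,
and $\lambda>0$ are evaluated at $q_0$.

We now describe the flow near the figure-eight separatrix. Near the saddle
write $H=(x^2-\chi^2)/2$, where $\chi$ is a smooth function of $(\eta,I,q)$ with
the sign of $\eta$. In the coordinates $a=(\chi+x)/\sqrt2$ and
$c=(\chi-x)/\sqrt2$, the flow with $\epsilon=0$ is $a'=\chi_\eta a$,
$c'=-\chi_\eta c$, and $H=-ac$.

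We use Fenichel's theorem in the following form \cite{Fen79,Jon95}. A normally
hyperbolic manifold of equilibria persists for small $\epsilon$, together with
its local stable and unstable manifolds and their invariant fibrations. These
objects have any prescribed finite smoothness, jointly in the coordinates, the
parameters, and $\epsilon$, and can be chosen to respect the symmetry. We
straighten the two manifolds, change time so that $a'=\gamma a$, and then
straighten the fibers by changing $I$ alone. The coordinates change by
$O(\epsilon)$, and time changes by a factor $1+O(|a|+|c|+|I|+\epsilon)$. Keeping
the same letters and putting $w=-ac$, we obtain for $|a|,|c|\le\rho$
\begin{equation}
a'=\gamma a,\qquad w'=\epsilon K_1w,\qquad I'=\epsilon\,[\,\Phi(I)+K_2w\,].
\label{e:nf}
\end{equation}
Here $K_1$ and $K_2$ are smooth in all variables and parameters. The conduction
state is an equilibrium for every $\epsilon$, so $\Phi(0)=0$. By symmetry, the
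$h$ component of $\Phi$ is odd in $h$. By Eq.~(\ref{e:lin}), $D\Phi(0)$ tends to
$\mathrm{diag}(-b,\lambda)$ as $\epsilon\to0$ and $q\to q_0$.

The loop $s$ leads from the section $a=s\rho$ to the section $c=s\rho$. In the
coordinates $(w,I)$ this map is the identity for $\epsilon=0$. It therefore has
the form
\begin{equation}
(w,I)\mapsto(w,I)+\epsilon\,(\mathcal M_s,\mathcal J_s)(w,I,q,\epsilon),
\label{e:glob}
\end{equation}
with smooth $\mathcal M_s$ and $\mathcal J_s$. Moreover,
$\mathcal M_s(0,I,q,0)=M_s(I,q)$ and $\mathcal J_s(0,0,q_0,0)=(j_1,sj_2)$. To
check the first equality, write $w=H+\epsilon w_1+O(\epsilon^2)$ near the
saddle. Then $w_1$ vanishes at the saddle, and Eqs.~(\ref{e:F}) and (\ref{e:nf})
give $w_1'=-F$ along the local separatrices. So the values of $w_1$ on the two
sections supply the two tails of $\int F\,d\tilde t$. The second equality
follows in the same way from $\Phi(0)=0$.

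Since $m_1\ne0$, the equation $\mathcal M_+(0,(u_0,0),q,\epsilon)=0$ defines a
smooth function $u_0(q,\epsilon)$ near $(q_0,0)$. By symmetry $\mathcal M_-$
vanishes at the same point. Put $\tau=\epsilon j_1/(bu_0)$. For a large constant
$L$ we choose $q$ so that
\begin{equation}
L\,\epsilon\ln(1/\epsilon)\le\tau\le2L\,\epsilon\ln(1/\epsilon).
\label{e:window}
\end{equation}
The function $u_0$ is Lipschitz, and $u_0(q,0)$ changes sign at $q_0$ together
with $M$. Hence, for small $\epsilon$, Eq.~(\ref{e:window}) holds on an interval
of $q$ that is arbitrarily close to $q_0$ and has length at least
$\mathrm{const}/\ln(1/\epsilon)$. As $\omega_0=\sqrt q/\epsilon$, this gives the
interval in the theorem.

On the sections we use the scaled variables
\[
E=w/\epsilon^2,\qquad p=m_1(u-u_0)/\epsilon,\qquad g=m_2h/\epsilon .
\]
Below, $o(1)$ denotes a term that, \emph{together with its first derivatives},
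can be made uniformly small on the compact sets in question by taking $L$ large
and then $\epsilon$ small. We write $o(\tau)$ for $\tau\,o(1)$.

After the loop $s$, an orbit with $E\ne0$ passes the saddle. It then repeats the
same loop if $E<0$ and follows the other loop if $E>0$. We call the passage
\emph{short} if $E$ lies in a fixed compact set not containing $0$. We call it
\emph{long} if
\begin{equation}
E=\mathcal E(T):=\pm\rho^2\epsilon^{-2}\exp(-\gamma\tau T/\epsilon),
\label{e:long}
\end{equation}
with $T$ in a fixed compact subset of $[1,\infty)$. By Eq.~(\ref{e:window}),
$\mathcal E(T)=o(1)$.

\medskip\noindent\textbf{Lemma 2.} {\itshape There is a constant
$\tilde D_2=D_2+o(1)$ such that the three kinds of motion act as follows:
\begin{align*}
\text{loop }s:&\quad(E,p,g)\mapsto
\big(E+p+sg+o(1),\ p+D_1+o(1),\ g+s\tilde D_2+o(\tau)\big),\\
\text{short passage}:&\quad(E,p,g)\mapsto
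\big(E+o(1),\ p+o(1),\ g+o(\tau)\big),\\
\text{long passage}:&\quad(T,p,g)\mapsto(E,p,g)=
\big(o(1),\ p-D_1T+o(1),\ g+\tau\lambda Tg+o(\tau)\big).
\end{align*}
In the time $t$, the first two last $o(\tau)$ and the third lasts
$\tau T+o(\tau)$.}

\medskip\noindent\emph{Proof.} For the loop, expand Eq.~(\ref{e:glob}) at $w=0$,
$I=(u_0,0)$. Let $\tilde D_2$ be $m_2$ times the $h$ component of $\mathcal J_+$
at that point. By symmetry the corresponding value for $\mathcal J_-$ is exactly
$-\tilde D_2$. The remaining error in $g$ is $O(\epsilon)=o(\tau)$.

For the passages, measure time in Eq.~(\ref{e:nf}) by
$\varsigma=\epsilon\tilde t/\tau$. Since $bu_0=\epsilon j_1/\tau$, the properties
of $\Phi$ give
\[
\frac{d\ln|a|}{d\varsigma}=\frac{\gamma\tau}\epsilon,\qquad
\frac{d\ln|w|}{d\varsigma}=O(\tau),
\]
\[
\frac{dp}{d\varsigma}=-D_1+o(1)+O\Big(\frac{\tau|w|}\epsilon\Big),\qquad
\frac{dg}{d\varsigma}=\tau[\lambda g+o(1)]+O\Big(\frac{\tau|w|}\epsilon\Big).
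\]
The $o(1)$ terms depend only on $(p,g)$. Because $|a|,|c|\le\rho$, the $O$ terms
have first derivatives of the same order in $(\ln|a|,\ln|w|,p,g)$. Gronwall's
inequality thus bounds the solutions' derivatives with respect to these initial
data uniformly on bounded intervals of $\varsigma$.

A passage that starts with $w=w_0$ ends exactly at
$\varsigma=(\epsilon/\gamma\tau)\ln(\rho^2/|w_0|)$. For a short passage this
time is $o(1)$ and $w=O(\epsilon^2)$, which gives the second formula. For a long
passage it equals $T$, and $|w|\le\epsilon^5$ if $L$ is large. The initial
values of $\ln|a|$ and $\ln|w|$ then have $T$ derivatives of order
$\ln(1/\epsilon)$, but they affect $E$, $p$, and $g$ only through terms with a
factor $w$. This gives the third formula. The durations follow because
$|a|+|c|$ has a bounded integral over a passage and $I=o(1)$.
\hfill$\square$

\medskip
Next we build the horseshoe. An \emph{excursion} is a word $(s_1,\dots,s_N)$ of
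loops, separated by short passages and lying between two long passages. Let
$Q_i=s_1+\dots+s_i$ and $Q=Q_N$. If the excursion starts at $(0,p,g)$, then by
Lemma~2 the value of $E$ after $i$ loops is, up to $o(1)$,
\[
E_i=ip+\tfrac12i(i-1)D_1+Q_ig+\tfrac12(Q_i^2-i)D_2 .
\]
The condition $E_N=0$ reads
\[
p=P(g):=-\tfrac12(N-1)D_1-\frac QNg-\frac{Q^2-N}{2N}D_2 .
\]
The word is realized if $s_is_{i+1}E_i<0$ for all $i<N$. We need the word
$U=(+,-)$ and the word $V=(-,\dots,-)$ of length $J$, for which
\begin{align*}
U:&\quad P=\tfrac12(D_2-D_1), & E_1&=\tfrac12(D_2-D_1)+g,\\
V:&\quad P=g-\tfrac12(J-1)(D_1+D_2), & E_i&=\tfrac12\,i(i-J)(D_1+D_2).
\end{align*}
Their mirror images $U^*$ and $V^*$ obey the same formulas with $-g$ in place of
$g$. If $D_1<0$, take $J=1$. If $D_1>0$, take $J$ with $(J+1)D_2>D_1$. In both
cases $V$ and $V^*$ are realized. With $g_0=JD_2/2$, the word $U$ is realized
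for $g$ near $g_0$, and $U^*$ for $g$ near $-g_0$.

A \emph{step} consists of a long passage starting at $(T,p,g)$ and the excursion
that follows it. The next long passage starts at $(\bar T,\bar p,\bar g)$, where
\begin{equation}
\mathcal E(\bar T)=N\,[\,p-D_1T-P(g)\,]+o(1).
\label{e:match}
\end{equation}
The sign in Eq.~(\ref{e:long}) selects the first loop of the next word, and
either sign may be prescribed. Since $D_1\ne0$, we can solve
Eq.~(\ref{e:match}) for $T$. As functions of $(p,g,\bar T)$,
\begin{equation}
T=\frac{p-P(g)}{D_1}+o(1),\quad
\bar p=P(g)+ND_1+o(1),\quad
\bar g=g+Q\tilde D_2+\tau\lambda Tg+o(\tau).
\label{e:step}
\end{equation}

Now form the \emph{block} of steps with words $U^nV(U^*)^nV^*$. At its start
introduce coordinates $(T,\zeta,\xi)$ by
\[
g=g_0+\zeta,\qquad p=\tfrac12[(J+1)D_1+D_2]-\zeta+\xi .
\]
For small $\zeta$ and $\xi$, Eq.~(\ref{e:step}) gives the following values for
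the long passages of the block, up to $o(1)$:
\[
\begin{array}{l|c|c}
\text{passage} & T & g\\ \hline
\text{before the first }U & 1+J/2+(\xi-\zeta)/D_1 & g_0+\zeta\\
\text{before each of the other }n-1\text{ words }U & 2 & g_0+\zeta\\
\text{before }V & 1+J/2-\zeta/D_1 & g_0+\zeta\\
\text{before the first }U^* & 1+J/2+\zeta/D_1 & -g_0+\zeta\\
\text{before each of the other }n-1\text{ words }U^* & 2 & -g_0+\zeta\\
\text{before }V^* & 1+J/2+\zeta/D_1 & -g_0+\zeta
\end{array}
\]
All these times exceed $1$, and all the words are realized. Summing over the
block gives
\begin{equation}
\sum T=2(2n+J)+\frac\xi{D_1},\qquad
\sum Tg=2d_n\zeta+\frac{\xi(g_0+\zeta)}{D_1},\qquad
d_n=2n+J-\frac{JD_2}{D_1}.
\label{e:sums}
\end{equation}
We fix $n_0$ so large that, for $n\in\{n_0,n_0+1\}$, we have $d_n>0$ and
$|\lambda d_n/(2n+J)-\lambda|<\delta/2$. Only these two blocks are used.

Let bars now refer to the start of the next block. Each passage time in
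Eq.~(\ref{e:step}) depends on the following one only through an $o(1)$ term. The
implicit function theorem therefore determines all of them from
$(\zeta,\xi,\bar T)$. The terms $Q\tilde D_2$ cancel exactly over a block, so
$\bar\zeta=\zeta+\tau\lambda\sum Tg+o(\tau)$. Solving this for $\zeta$, we obtain
the return map of the block in cross form:
\begin{equation}
\begin{aligned}
T&=1+J/2+(\xi-\bar\zeta)/D_1+o(1),\\
\zeta&=(1-2\lambda d_n\tau)\bar\zeta-\tau\lambda\xi(g_0+\bar\zeta)/D_1+o(\tau),\\
\bar\xi&=o(1).
\end{aligned}
\label{e:cross}
\end{equation}
The right-hand sides are functions of $(\bar T,\bar\zeta,\xi)$.

Choose a small $\beta>0$, independent of $L$ and $\epsilon$, and use the norm
$\max(2|\Delta T|,|\Delta\zeta|/\beta,|\Delta\xi|/\beta^2)$. Let $\mathcal B$ be
the unit ball centered at $(1+J/2,0,0)$. On $\mathcal B$, the three components
of Eq.~(\ref{e:cross}) have Lipschitz constants
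\[
O(\beta)+o(1),\qquad 1-2\lambda d_n\tau+O(\beta\tau)+o(\tau),\qquad o(1).
\]
They displace the center by $o(1)$, $o(\tau)$, and $o(1)$, respectively. Hence,
for both blocks, Eq.~(\ref{e:cross}) maps $\mathcal B$ into itself and is a
contraction with constant $\nu=1-\lambda d_{n_0}\tau<1$.

Take any sequence $(n_i)\in\{n_0,n_0+1\}^{\mathbb Z}$. The maps
$(T_{i+1},\zeta_{i+1},\xi_i)\mapsto(T_i,\zeta_i,\xi_{i+1})$ together define a
contraction of $\mathcal B^{\mathbb Z}$ in the supremum norm. Its unique fixed
point is an orbit of Eqs.~(\ref{e:model}) that runs through the prescribed
blocks, and it depends continuously on the sequence. The sequence can be read
off from the loops and long passages of the orbit, and each block begins just
after a word $V^*$. These orbits therefore form a compact set $\Lambda$, on
which the return map is conjugate to the full shift on two symbols.

Tangent vectors satisfy
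\[
\max\big(\|\Delta(T,\zeta)\|,\|\Delta\bar\xi\|\big)
\le\nu\max\big(\|\Delta(\bar T,\bar\zeta)\|,\|\Delta\xi\|\big).
\]
So the cone $\|\Delta\xi\|\le\|\Delta(T,\zeta)\|$ is forward invariant and is
expanded by at least $1/\nu$. The opposite cone has the same properties in
backward time. This proves (a). By Lemma~2 and Eq.~(\ref{e:sums}), a block on
$\Lambda$ lasts $2\tau(2n+J)+o(\tau)$, which is $O(\ln r/\sqrt r)$. This proves
the lower bound in (c).

To find $\lambda_1$, differentiate Eq.~(\ref{e:match}). A narrow cone about the
$T$ axis is invariant under each step. Vectors in it grow by a factor comparable
to $|d\mathcal E/d\bar T|^{-1}$. By Eq.~(\ref{e:window}), the logarithm of this
factor is $(\gamma\tau\bar T/\epsilon)(1+o(1))$. Dividing the sum over steps by
the elapsed time gives an exponent $(\gamma/\epsilon)(1+o(1))$, and
$\gamma/\epsilon=\sqrt{\sigma r-\omega_0^2}$.

To find $\lambda_2$, note that $|\Delta\xi|=o(1)\|\Delta(T,\zeta)\|$ in the
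unstable plane, by the last of Eqs.~(\ref{e:cross}). The first two equations
then show that the cone $2|\Delta T|\le|\Delta\zeta|/\beta$ in this plane is
backward invariant, and that in it
$\Delta\zeta=[1-2\lambda d_n\tau+o(\tau)]\Delta\bar\zeta$. Dividing by the
duration of the blocks gives an exponent that lies, up to $o(1)$, between the
two values of $\lambda d_n/(2n+J)$. The exponent along the flow is zero, and the
sum of all four is the constant divergence of Eqs.~(\ref{e:model}). This proves
(b).

Finally, fix $(T,\zeta)$ in the projection of $\mathcal B$. For each past
sequence $(n_i)_{i<0}$, the same contraction gives a value of $\xi$ whose
backward orbit follows that sequence. This orbit is bounded, so the point lies
in the global attractor. The images of the two blocks are disjoint compact sets,
and the inverse return map is Lipschitz on each. Hence there is $\nu_1\in(0,1)$
such that two pasts that first differ $i$ blocks ago give values of $\xi$ at
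least $\nu_1^i$ apart. These values therefore form a set of Hausdorff dimension
at least $d=\ln2/\ln(1/\nu_1)>0$. Varying $T$, $\zeta$, and the time along the
flow gives a three-parameter family of such slices. A set whose slices over a
subset of $\mathbb R^3$ of positive measure all have dimension at least $d$ has
dimension at least $3+d$ (see Theorem~7.7 of Ref.~\cite{Mat95}). This proves (d)
and completes the proof of the theorem.

In conclusion, the hydromagnetic Lorenz model has hyperchaotic solutions at
every sufficiently large Rayleigh number, for a wide interval of applied fields
and for a broad range of fluids. The two instabilities have different origins.
The first is the fast fall of the inverted pendulum. The second is the slow
drift of its equilibrium angle, at the rate
$(\omega_0^2-\sigma\sigma_{\mathrm m}r)/(\sigma r-\omega_0^2)$. Both are present
when $\sigma\sigma_{\mathrm m}r<\omega_0^2<\sigma r$. This mechanism thus
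requires magnetic diffusion to be slower than thermal diffusion, which is
consistent with the report of hyperchaos at small $\sigma_{\mathrm m}$ in
Ref.~\cite{MacStr14}. By (d), in this regime no three-dimensional manifold can
contain the long-term dynamics.

The result has two limitations. The set $\Lambda$ is a saddle, like the chaotic
sets studied numerically in Ref.~\cite{FraRem20}, so nearby solutions may be
hyperchaotic for only a finite time. Also, the threshold $r_0$ is not explicit,
and our fields are relatively stronger than in Ref.~\cite{MacStr14}, where
$q\approx0.008$. We therefore do not prove that the attractor computed there
near $r=455$ is hyperchaotic. Whether the model has two positive exponents on a
set of initial conditions of positive volume remains open.

\end{document}
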